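\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathbb{RP}}
\newcommand{\ztwo}{\mathbb{Z}_2}
\newcommand{\Hcl}{H^{BM}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\inv}{^{-1}}

\title[Injective endomorphisms are homeomorphisms]
{A short proof that injective endomorphisms of real algebraic sets
are homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Parusi\'nski's theorem that an injective
regular map of a real algebraic set into itself is a homeomorphism.
The proof covers the general statement, for locally compact sets in
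any constructible category, and in particular for arc-symmetric sets.
A recurrence argument and Borel's homological count split the set into
finitely many pieces, each mapped homeomorphically onto itself.
The inverse is then continuous because the open simplices of a
triangulation admit only finitely many locally compact gluings finer
than the given one. No comparison of singularities is needed.
\end{abstract}

\maketitle

Injective polynomial maps $\R^n\to\R^n$ are onto, by theorems of
Newman \cite{newman} (1960, for $n=2$) and of Bia{\l}ynicki-Birula and
Rosenlicht \cite{birula} (1962). The same conclusion was reached in
1969 by Ax \cite{ax} for endomorphisms of complex varieties and by
Borel \cite{borel} for those of non-singular real varieties. Kurdyka
\cite{kurdyka2} removed the non-singularity assumption in 1999.
In 2002 Parusi\'nski \cite{parusinski} proved that an injective
endomorphism of a real algebraic set is even a homeomorphism, and that
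this remains true for continuous injective endomorphisms of locally
compact sets in any \emph{constructible category}. Later McCrory and
Parusi\'nski \cite{weight} derived surjectivity, without assuming
continuity, from the virtual Poincar\'e polynomial. That argument rests
on resolution of singularities and does not address the continuity of
the inverse, for which the proof of \cite{parusinski} is the only one
we know.

That proof starts with surjectivity, obtained from the constructible
closures of two parts of the topological singular locus. It then shows,
by means of Stiefel--Whitney cycles, that an injective endomorphism of
an Euler germ is invertible. This yields a partial order on singularity
types. Finally the order is combined with the stratification by
topological types and with an invariant filtration.

In this paper we prove the same theorem, theorem \ref{main} below,
without any of these constructions. Two observations take their place.
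Let $f:X\to X$ be the map in question.

The first is a form of Poincar\'e recurrence. Take any open
constructible manifold $M\subset X$ whose complement has smaller
dimension. The points whose orbits avoid $M$ form an invariant set of
smaller dimension, which by induction is mapped onto itself. So every
orbit that starts in $M$ returns to $M$ infinitely often, and
invariance of domain makes all iterates of $f$ open on $M$. Borel's
argument now applies to $\bigcup_k f^k(M)$. In this way $X$ splits into
finitely many pieces, each mapped homeomorphically onto itself.

The second belongs to general topology. Transporting the topology of
$X$ by $f,f^2,\dots$ gives an increasing sequence of locally compact
topologies, all of which agree on each piece. There are only finitely
many such topologies, so two consecutive ones coincide. This says
exactly that $f$ is open.

The second observation is proved in section \ref{TP} and the first in
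section \ref{Proof}, after a chain condition has been established in
section \ref{CC}. This completes the proof for constructible
categories. In section \ref{Examples} we check from Puiseux expansions
that arc-symmetric sets form such a category, so that the applications,
too, are independent of the results of \cite{parusinski}.

We know of no earlier source for the two observations in this setting.
The other ingredients are not new. The axioms are Parusi\'nski's.
Theorem \ref{borel} and its proof are Borel's, in the form given in
\cite{parusinski}. The plan of combining it with an induction on
invariant subsets of smaller dimension is that of \cite{kurdyka2} and
\cite{parusinski}, and for arc-symmetric sets the chain condition is
due to Kurdyka \cite{kurdyka1}. We do not reprove the separate results
of \cite{parusinski} on germs and on general Euler sets.

\smallskip
\emph{Notation and terminology.}
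Algebraic and semi-algebraic sets lie in $\R^N$ or $\proj^N$ and carry
the Euclidean topology unless another is named. We put
$\dim\emptyset=-\infty$. Manifolds are topological, of pure dimension
and without boundary. Simplices are \emph{open}, and each is a face of
itself. We write $f^k$ for the $k$-th iterate of $f$ and $f^{-k}(A)$
for $(f^k)\inv(A)$.

\bigskip
\section{Topological preliminaries}
\label{TP}
\medskip

We use the following standard facts, see \cite{BCR}. The dimension of
a semi-algebraic set is unchanged by taking its closure, its Zariski
closure, or its image under an injective semi-algebraic map. Every
semi-algebraic set $X$ has a \emph{triangulation}, that is, a
semi-algebraic homeomorphism onto a union of simplices of a finite
simplicial complex. It can be chosen compatible with finitely many
given semi-algebraic subsets, which then become unions of simplices.

For $X$ locally compact and semi-algebraic, $\Hcl_i(X)$ denotes
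Borel--Moore homology with coefficients in $\ztwo$. It is a topological
invariant. It is computed by the complex spanned by the simplices of a
triangulation of $X$, the boundary of a simplex being the sum of those
of its faces of codimension one that lie in $X$. In particular these
groups are finite. A closed semi-algebraic $Y\subset X$ gives exact
sequences
\begin{equation}\label{exact}
\Hcl_{i+1}(X\setminus Y)\longrightarrow \Hcl_i(Y)\longrightarrow
\Hcl_i(X).
\end{equation}

The continuity of the inverse will come from the next lemma, which
involves no homology.

\begin{lem}\label{finite}
Let $X\subset\R^N$ be a union of simplices of a finite simplicial
complex. Only finitely many locally compact topologies on $X$ are finer
than the Euclidean topology and agree with it on each simplex.
\end{lem}

\begin{proof}
Let $\TT$ be such a topology. For $x\in X$ let $\Sigma(x)$ be the set
of simplices of $X$ whose $\TT$-closure contains $x$. It is enough to
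show that the function $\Sigma$ is constant on each simplex and
determines $\TT$.

Fix a point $x$ of a simplex $\tau$. Choose a $\TT$-open set $O$ and a
$\TT$-compact set $K$ with $x\in O\subset K$. A continuous bijection
from a compact space to a Hausdorff space is a homeomorphism, so the
two topologies agree on $K$, and $K$ and $K\setminus O$ are compact in
both. Let $B$ be any open ball centred at $x$ that is small enough to
miss $K\setminus O$ and all simplices not having $\tau$ as a face.
For each simplex $\sigma$ of $X$ the set
$$
O\cap B\cap\sigma=K\cap B\cap\sigma
$$
is open and closed in the convex set $B\cap\sigma$. Hence
\begin{equation}\label{nbhd}
O\cap B=B\cap\bigcup_{\sigma\in\Phi}\sigma ,
\end{equation}
where $\Phi$ is the set of simplices that meet $O\cap B$.

The set \eqref{nbhd} is $\TT$-open, it contains $B\cap\tau$, and the
two topologies agree on it. Since $\tau$ is a face of every
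$\sigma\in\Phi$, it follows that $\Sigma(y)=\Phi$ for all
$y\in B\cap\tau$. Thus $\Sigma$ is locally constant, hence constant,
on $\tau$. Moreover $\Phi=\Sigma(x)$, and as $B$ shrinks the sets
\eqref{nbhd} form a base of $\TT$-neighbourhoods of $x$. So $\Sigma$
determines $\TT$.
\end{proof}

\begin{prop}\label{gluing}
Let $X$ be a locally compact semi-algebraic set and let $f:X\to X$ be
continuous. Suppose that $X$ is the disjoint union of finitely many
semi-algebraic sets $X_i$, each of which $f$ maps homeomorphically onto
itself. Then $f$ is a homeomorphism.
\end{prop}

\begin{proof}
The map $f$ is bijective. For $k\ge0$ consider the topology
$$
\TT_k=\{f^k(O)\,;\ O \text{ open in } X\}.
$$
It is locally compact, since $f^k:X\to(X,\TT_k)$ is a homeomorphism.
It agrees with $\TT_0$ on each $X_i$, since
$f^k(O)\cap X_i=f^k(O\cap X_i)$. Also $\TT_k\subset\TT_{k+1}$, since
$f^k(O)=f^{k+1}(f\inv(O))$. Lemma \ref{finite}, applied to a
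triangulation compatible with the $X_i$, gives $\TT_k=\TT_{k+1}$ for
some $k$. Taking preimages under $f^k$ we obtain $\TT_0=\TT_1$.
So $f$ is open.
\end{proof}

\bigskip
\section{Constructible Categories}
\label{CC}
\medskip

A locally compact semi-algebraic set $X$ is \emph{Euler} if its local
Euler characteristic $\chi(X,X\setminus x)$ is odd at every point $x$.
Given a collection $\CC$ of semi-algebraic sets, a \emph{$\CC$-map} is
a map whose source, target and graph belong to $\CC$.

\begin{defn}[Parusi\'nski \cite{parusinski}]
The collection $\CC$ is a \emph{constructible category} if:
\begin{enumerate}
\item[A1.] every algebraic set is in $\CC$;
\item[A2.] finite unions, finite intersections and differences of
members of $\CC$ are in $\CC$;
\item[A3.] preimages of members of $\CC$ under $\CC$-maps, and their
images under injective $\CC$-maps, are in $\CC$;
\item[A4.] every locally compact $X\in\CC$ becomes Euler after the
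removal of some semi-algebraic subset of dimension at most $\dim X-2$.
\end{enumerate}
\end{defn}

Triangulate a locally compact semi-algebraic set $X$ of dimension $d$.
Along a $d$-simplex the local Euler characteristic is $\pm1$. Along a
$(d-1)$-simplex that is a face of $m$ simplices of dimension $d$, the
set $X$ is locally the product of $\R^{d-1}$ and a cone on $m$ points,
so the local Euler characteristic is $\pm(1-m)$. The condition on $X$
in A4 therefore means that all these numbers $m$ are even, that is,
\begin{equation}\label{cycle}
\text{the sum of the $d$-simplices of $X$ is a cycle.}
\end{equation}

In this section and the next, $\CC$ is a fixed constructible category.
Axiom A4 is used only through the following count.

\begin{lem}\label{count}
Let $Y$ be a locally compact semi-algebraic set of dimension $d\ge 0$.
Let $Y_1\subset\dots\subset Y_k$ be closed subsets of $Y$ that belong
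to $\CC$, with $\dim(Y_{i+1}\setminus Y_i)=d$ for $1\le i<k$. Then
$k\le\#\Hcl_d(Y)$.
\end{lem}

\begin{proof}
Triangulate $Y$ compatibly with the $Y_i$. The sum of the $d$-simplices
of $Y_i$, possibly empty, is a cycle of $Y_i$ by \eqref{cycle}. It is a
cycle of $Y$ because $Y_i$ is closed. These $k$ cycles are distinct,
and so are their classes, as $Y$ has no $(d+1)$-simplices.
\end{proof}

\begin{lem}\label{manifold}
Every $X\in\CC$ of dimension $d\ge0$ has an open subset $M\in\CC$ that
is a manifold of dimension $d$ and satisfies $\dim(X\setminus M)<d$.
\end{lem}

\begin{proof}
Triangulate $X$, let $S\subset X$ correspond to the simplices of
dimension less than $d$, and remove from $X$ the Zariski closure
of $S$.
\end{proof}

\begin{prop}\label{chain}
Let $X\in\CC$ be locally compact. Every decreasing sequence
$A_0\supset A_1\supset\cdots$ of closed subsets of $X$ that belong to
$\CC$ is stationary. Consequently, a countable union of open subsets of
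$X$ that belong to $\CC$ is in $\CC$.
\end{prop}

\begin{proof}
We use induction on $d=\dim A_0$, starting from the empty set. By lemma
\ref{count}, only finitely many of the sets $A_k\setminus A_{k+1}$ have
dimension $d$. After discarding some initial terms we may assume that
$\dim(A_0\setminus A_k)<d$ for all $k$. If now $\dim A_0<d$, the
inductive hypothesis applies. Otherwise take $M\subset A_0$ as in lemma
\ref{manifold}. The set $M\setminus A_k$ is open in $M$ and has
dimension less than $d$, so it is empty. Thus every $A_k$ contains $M$,
and the sequence $A_k\setminus M$ is stationary by the inductive
hypothesis.

Passing to complements, we see that a countable union as in the
statement reduces to a finite one.
\end{proof}

\bigskip
\section{Proof of Parusi\'nski's Theorem}
\label{Proof}
\medskip

Let $X\in\CC$ be locally compact. Call $f:X\to X$ \emph{admissible} if
it is injective, continuous and semi-algebraic, and if $f(A)$ and
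$f\inv(A)$ are in $\CC$ whenever $A\subset X$ is. By A3, an injective
continuous $\CC$-map $X\to X$ is admissible. If $f$ is admissible and
$Z\subset X$ is a locally compact member of $\CC$ with $f(Z)\subset Z$,
then the restriction $Z\to Z$ is admissible too.

We begin with Borel's argument.

\begin{thm}[Borel \cite{borel}]\label{borel}
An open admissible map $f:X\to X$ is surjective, and hence a
homeomorphism.
\end{thm}

\begin{proof}
The sets $Y_k=X\setminus f^k(X)$ are closed in $X$, belong to $\CC$,
and increase with $k$. Suppose that $Y_1$ is non-empty, of dimension
$d$. Then all the sets $Y_{k+1}\setminus Y_k=f^k(Y_1)$ have dimension
$d$, and so do all $Y_k$ with $k\ge1$. Since $X\setminus Y_k=f^k(X)$ is
homeomorphic to $X$, lemma \ref{count} and \eqref{exact} give
$$
k\le\#\Hcl_d(Y_k)\le\#\Hcl_{d+1}(X)\cdot\#\Hcl_d(X)
$$
for every $k\ge1$, which is absurd.
\end{proof}

\begin{thm}[Parusi\'nski \cite{parusinski}]\label{main}
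Let $\CC$ be a constructible category and let $X\in\CC$ be locally
compact. Every injective continuous $\CC$-map $f:X\to X$ is a
homeomorphism of $X$ onto itself.
\end{thm}

Arc-symmetric sets form a constructible category, see theorem
\ref{ASC}. Regular maps are continuous, and their graphs are Boolean
combinations of algebraic sets. So theorem \ref{main} has the following
special cases.

\begin{cor}\label{corAS}
Let $X$ be a locally compact arc-symmetric set. A continuous injection
$X\to X$ with arc-symmetric graph is a homeomorphism.
\end{cor}

\begin{cor}\label{coralg}
An injective regular map of a real algebraic set into itself is a
homeomorphism.
\end{cor}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{gluing} it suffices to prove the following.

\smallskip\noindent
\textbf{Claim.} \emph{If $f:X\to X$ is admissible, then $X$ is a finite
disjoint union of members of $\CC$, each of which $f$ maps
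homeomorphically onto itself. In particular $f(X)=X$.}
\smallskip

We use induction on $\dim X$, starting from the empty set. Take
$M\subset X$ as in lemma \ref{manifold} and put
$$
V=\bigcup_{k\ge0}f^{-k}(M),\qquad U=\bigcup_{k\ge0}f^k(M).
$$

\emph{Step 1: $f(V)\subset V$.}
The set $V$ is open, and it is in $\CC$ by proposition \ref{chain}. Its
complement $W$ consists of the points whose orbits avoid $M$, so
$f(W)\subset W$ and $\dim W<\dim X$. The inductive hypothesis gives
$f(W)=W$. As $f$ is injective, $f(V)\subset V$.

\smallskip
\emph{Step 2: each map $f^k|_M:M\to X$ is open.}
Let $x\in M$. By step 1, $f^k(x)\in V$, so $f^m(x)\in M$ for some
$m\ge k$. Let $O$ be any open neighbourhood of $x$ contained in
$M\cap f^{-m}(M)$. By invariance of domain, $f^m(O)$ is open in $M$,
hence in $X$. By injectivity,
$$
f^k(O)=f^{-(m-k)}\bigl(f^m(O)\bigr),
$$
and this set is open in $X$ by continuity.

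\smallskip
\emph{Step 3: conclusion.}
By step 2 and proposition \ref{chain}, $U$ is open and belongs to
$\CC$. Clearly $f(U)\subset U$. For every open $O\subset U$ the set
$$
f(O)=\bigcup_{k\ge0}f^{k+1}\bigl(M\cap f^{-k}(O)\bigr)
$$
is open, again by step 2. By theorem \ref{borel}, $f$ maps $U$
homeomorphically onto itself. By injectivity it maps the closed set
$X\setminus U$ into itself. Since $U\supset M$, we have
$\dim(X\setminus U)<\dim X$, and the inductive hypothesis provides the
remaining pieces.
\end{proof}

\bigskip
\section{Arc-Symmetric Sets and Algebraic Varieties}
\label{Examples}
\medskip

\subsection{Arc-Symmetric Sets}

We use the variant of Kurdyka's notion \cite{kurdyka1} adopted in
\cite{parusinski}. Let $P$ be a real projective space or a product of
such spaces. A semi-algebraic set $X\subset P$ is \emph{arc-symmetric}
if every analytic arc $\gamma:(-\varepsilon,\varepsilon)\to P$ that
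lies in $X$ for small $t<0$ also lies in $X$ for small $t>0$. Subsets
of $\R^N$ are viewed in $\proj^N$. For them the arcs to be tested are
those given by convergent Laurent series, so it does not matter whether
$\R^N\times\R^{N'}$ is viewed in $\proj^{N+N'}$ or in
$\proj^N\times\proj^{N'}$.

In \cite{parusinski} the next theorem is deduced from the calculus of
Nash constructible functions of \cite{constructible}. We verify the
axioms directly, by parity arguments of the kind used by Kurdyka and
Rusek, cf.\ \cite{kurdykarusek}, \cite{kurdyka1}, \cite{kurdyka2}.

\begin{thm}\label{ASC}
The collection of arc-symmetric sets satisfies {\rm A1--A4}.
\end{thm}

\begin{proof}
If $X$ is semi-algebraic and $\gamma$ is analytic, the truth value of
``$\gamma(t)\in X$'' is constant for small $t<0$ and constant for small
$t>0$. Arc-symmetry, applied to $\gamma(t)$ and $\gamma(-t)$, says that
the two values always agree. This gives A2. Projective algebraic sets
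are arc-symmetric by analytic continuation, and affine ones are
differences of projective ones. This gives A1.

\smallskip
\emph{Axiom} A3. If $\Gamma\subset P\times Q$ is the graph of $f$, then
$f\inv(B)$ is an injective projection of $\Gamma\cap(P\times B)$. If
$f$ is injective, then $f(A)$ is an injective projection of
$\Gamma\cap(A\times Q)$. So let $G\subset P\times Q$ be arc-symmetric,
and suppose that the projection $\pi$ to one of the factors is
injective on $G$. We must show that $\pi(G)$ is arc-symmetric.

Let $s:\pi(G)\to G$ be the inverse of $\pi|_G$, a semi-algebraic map,
and let $\gamma$ be an analytic arc lying in $\pi(G)$ for small $t>0$.
By Puiseux's theorem there is an integer $p\ge1$ such that
$s(\gamma(t^p))$, defined for small $t>0$, extends across $t=0$ to an
analytic arc $\delta$ in $P\times Q$. Take $p$ minimal. For all small
$t\ne0$ we have $\delta(t)\in G$ by arc-symmetry, and
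$\pi(\delta(t))=\gamma(t^p)$ by analytic continuation. If $p$ were
even, injectivity would give $\delta(-t)=\delta(t)$. Then $\delta$
would be an analytic function of $t^2$, and $p/2$ could replace $p$.
So $p$ is odd, and $\gamma$ lies in $\pi(G)$ for small $t<0$ as well.

\smallskip
\emph{Axiom} A4. Let $X$ be a triangulated locally compact
arc-symmetric set of dimension $d\ge1$; for $d=0$ there is nothing to
prove. Let $\tau\subset X$ correspond to a $(d-1)$-simplex. The local
Euler characteristic of $X$ is constant along $\tau$, and we must show
that it is odd.

Intersect $X$ and $\tau$ with an affine chart $\R^N$ that meets $\tau$.
Choose a coordinate projection $\lambda:\R^N\to\R^{d-1}$ such that
$\lambda(\tau)$ has interior points. By Hardt's theorem
\cite[9.3.2]{BCR}, a continuous semi-algebraic map is
semi-algebraically trivial over each member of some finite
semi-algebraic partition of its target. Hence $\lambda|_X$ is trivial
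over an open ball $D\subset\lambda(\tau)$. Take $x\in\tau$ with
$\lambda(x)\in D$. The fibre $F=X\cap\lambda\inv(\lambda(x))$ is
arc-symmetric, of dimension at most $1$, and the germ of $X$ at $x$ is
homeomorphic to that of $D\times F$ at $(\lambda(x),x)$. So
$\chi(X,X\setminus x)=\pm(1-m)$, where $m$ is the number of
half-branches of $F$ at $x$.

If $m>0$, the Zariski closure of $F$ is an algebraic curve. Near $x$
it is a finite union of injective analytic arcs passing through $x$ and
meeting only there \cite[Lemma 3.3]{milnor}. By arc-symmetry, $F$
contains near $x$ either both halves of such an arc or neither. So $m$
is even.
\end{proof}

\subsection{Remarks}

Corollary \ref{coralg} also holds for an abstract real algebraic
variety $X$, assumed Hausdorff in the Euclidean topology. Cover $X$ by
finitely many affine open sets $X_i$, identified with algebraic subsets
of $\R^{N_i}$. Let $h_i:X\to S^{N_i}=\R^{N_i}\cup\{\infty\}$ be the
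inclusion on $X_i$ and the constant $\infty$ elsewhere. These maps are
continuous, and together they give a topological embedding $h$ of $X$
in a product of spheres. If $f:X\to X$ is regular and injective, then
$X$ is a finite union of locally closed affine subvarieties on which
$h$ and $h\circ f$ are regular. Thus $h(X)$ and the graph of
$h\circ f\circ h\inv$ are finite unions of injective regular images of
algebraic sets. They are arc-symmetric by theorem \ref{ASC}, and
corollary \ref{corAS} applies.

Local compactness cannot be dropped from proposition \ref{gluing} or
from theorem \ref{main}. Let
$$
X=\{(x,y)\in\R^2\,;\ x\ne0\}\cup\{(0,0)\},\qquad f(x,y)=(x,xy).
$$
The polynomial map $f$ sends each of the two displayed pieces
homeomorphically onto itself. Its inverse is not continuous, because
$f(t,1)$ tends to $f(0,0)$ as $t\to0$.

\begin{thebibliography}{99}

\bibitem{ax}
J. Ax, \emph{Injective endomorphisms of varieties and schemes},
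Pacific J. Math. \textbf{31} (1969), 1--7.

\bibitem{birula}
A. Bia{\l}ynicki-Birula and M. Rosenlicht, \emph{Injective morphisms of
real algebraic varieties}, Proc. Amer. Math. Soc. \textbf{13} (1962),
200--203.

\bibitem{BCR}
J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, Berlin, 1998.

\bibitem{borel}
A. Borel, \emph{Injective endomorphisms of algebraic varieties},
Arch. Math. \textbf{20} (1969), 531--537.

\bibitem{kurdyka1}
K. Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs},
Math. Ann. \textbf{282} (1988), 445--462.

\bibitem{kurdyka2}
K. Kurdyka, \emph{Injective endomorphisms of real algebraic sets are
surjective}, Math. Ann. \textbf{313} (1999), 69--82.

\bibitem{kurdykarusek}
K. Kurdyka and K. Rusek, \emph{Surjectivity of certain injective
semialgebraic transformations of $\R^n$}, Math. Z. \textbf{200} (1988),
141--148.

\bibitem{constructible}
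C. McCrory and A. Parusi\'nski, \emph{Algebraically constructible
functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997),
527--552.

\bibitem{weight}
C. McCrory and A. Parusi\'nski, \emph{The weight filtration for real
algebraic varieties}, in: Topology of Stratified Spaces, MSRI Publ.
\textbf{58}, Cambridge Univ. Press, 2011, 121--160; arXiv:0807.4203.

\bibitem{milnor}
J. Milnor, \emph{Singular Points of Complex Hypersurfaces},
Ann. of Math. Studies \textbf{61}, Princeton Univ. Press, 1968.

\bibitem{newman}
D. J. Newman, \emph{One-one polynomial maps}, Proc. Amer. Math. Soc.
\textbf{11} (1960), 867--870.

\bibitem{parusinski}
A. Parusi\'nski, \emph{Topology of injective endomorphisms of real
algebraic sets}, Math. Ann. \textbf{328} (2004), 353--372;
arXiv:math/0211384.

\end{thebibliography}

\end{document}
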